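\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}

\begin{center}
{\bf Transverse muon polarization in $K_{\mu2\gamma}$ decay to all orders of CHPT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\underline{\bf Abstract}

\medskip\noindent
The transverse muon polarization induced in $K^+\to\mu^+\nu\gamma$ by the final state interaction is obtained at order $\alpha$ for arbitrary hadronic formfactors. The $\mu\gamma$ and $\mu\pi^0$ intermediate states are both included. For $E_\nu>104$ MeV, which covers more than 99\% of the events, the result is exact in the strong interaction. Every power of the momentum transfer and every pole of a formfactor contributes an elementary function. The chiral anomaly fixes the sign of the $\mu\pi^0$ term, which we find opposite to the published one. With pole formfactors the two intermediate states give the estimate $\langle P_T\rangle\approx4.6\times10^{-4}$ for $E_\gamma>20$ MeV.

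\section{Introduction}

The CKM phase has practically no effect on the muon polarization $P_T$ perpendicular to the plane of the decay $K^+\to\mu^+\nu\gamma$. Other sources of $CP$-violation can have a large one, so this observable is a probe of physics beyond the Standard Model (SM) \cite{bgk}. The background to such a search is the polarization produced by electromagnetic rescattering \cite{ok}.

This background is known for constant formfactors, that is, at $O(p^4)$ of chiral perturbation theory (CHPT). The $\mu\pi^0$ intermediate state was studied in \cite{hi}. The $\mu\gamma$ state was found in \cite{b01} to give $\langle P_T\rangle=4.76\times10^{-4}$. Both states were included in \cite{rog,b02}, and the latter paper quotes $5.63\times10^{-4}$. The only calculation beyond this order that we know of is \cite{b05}. It keeps one linear term in each radiative formfactor, drops the correction to the $\mu\pi^0$ state, and reports a shift of $3\times10^{-6}$ without an analytic expression. Since then the formfactors have been determined as functions of the photon energy in lattice QCD \cite{lat}, and a formula which accepts such input is needed.

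We derive this formula here. It gives $P_T$ for arbitrary $K_{\mu2\gamma}$, $K_{\mu3}$ and $\pi^0\gamma\gamma^*$ formfactors. We also integrate it in closed form for polynomials and for poles. This yields the explicit $O(p^6)$ term in the approximation of \cite{b05}, all higher terms, and their sum in vector meson dominance.

Section 2 contains the derivation. Checks and numerical estimates are discussed in Section 3. The spinor algebra and the integrals are collected in the Appendix.

\section{Transverse muon polarization in $K^+\to\mu^+\nu\gamma$ decay}

We put $m_K=1$ and $m_\mu=m$. In the conventions of \cite{b02,b05}, the amplitude of lowest order in $e$ for a photon of momentum $q$ and helicity $\lambda=\pm$ is
\begin{equation}
M=\frac{ieG_FV_{us}^*}{\sqrt2}\Big\{f_Km\,\bar u(1+\gamma_5)\Big(\frac{p_K\varepsilon^*}{p_Kq}-\frac{p_\mu\varepsilon^*}{p_\mu q}-\frac{\hat q\hat\varepsilon^*}{2p_\mu q}\Big)v+(F_a-\lambda F_v)\,S(l,p_K)\Big\},
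\label{M}
\end{equation}
where $l_\mu=\bar u(p_\nu)(1+\gamma_5)\gamma_\mu v(p_\mu)$ and
$$S(J,k)=(\varepsilon^*J)(kq)-(\varepsilon^*k)(Jq)=i\lambda\,\epsilon^{\mu\nu\rho\sigma}\varepsilon^*_\mu J_\nu q_\rho k_\sigma,\qquad\epsilon^{0123}=1 .$$
This form holds to all orders in the strong interaction. The combinations $F_\pm=F_v\mp F_a$ are real functions of $W^2=(p_K-q)^2$, which we leave arbitrary. At $O(p^4)$ one has $F_v=0.095$ and $F_a=-0.043$ \cite{beg,b02}.

We work in the rest frame of $P=p_\mu+q$. The photon moves along the third axis and the neutrino along $(\sin\theta,0,\cos\theta)$. Let
\begin{gather}
s=P^2,\quad\Delta=s-m^2,\quad\beta=\frac m{\sqrt s},\quad\delta=1-\beta^2,\quad\eta=\frac{1-s}s,\quad\omega=\frac{\Delta}{2\sqrt s},\nonumber\\
c=\cos\frac\theta2,\qquad\sigma=\sin\frac\theta2,\qquad z=\sigma^2 .
\end{gather}
A bar over a scalar variable means $\bar z=1-z$. The Dalitz variables $x=2E_\gamma$ and $y=2E_\mu$ of the kaon frame are
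\begin{equation}
x=1-W^2=\Delta(1+\eta z),\qquad y=1+s-x,\qquad dx\,dy=\delta(1-s)\,ds\,dz .
\end{equation}

We treat the $\mu^+$ as a particle, with spin $\up$ or $\dn$ along the third axis. The right and left components of its wave function are $s^{1/4}B_{R,L}$ times a Pauli spinor, where $B_R={\rm diag}(\beta,1)$ and $B_L={\rm diag}(1,\beta)$. With $\zeta=(c,\sigma)^T$ and Pauli matrices $\vec\tau$, the bilinears in (\ref{M}) are, up to a common phase,
\begin{gather}
(lk)=2\sqrt{1-s}\,B_R(k^0-\vec k\vec\tau)\zeta,\qquad\bar u(1+\gamma_5)v=-2\sqrt{1-s}\,B_L\zeta,\nonumber\\
\bar u(1+\gamma_5)\hat q\hat\varepsilon^*v=-2\sqrt{1-s}\,\omega B_L(\vec\varepsilon^{\,*}\vec\tau)(1-\tau_3)\zeta .
\end{gather}
Taking $\vec\varepsilon_\pm=\mp(1,\pm i,0)/\sqrt2$, we obtain $M=ieG_FV_{us}^*\sqrt{1-s}\,A$ with
\begin{equation}
(A_{+\up},A_{+\dn},A_{-\up},A_{-\dn})=(c^2\sigma h_1,\;ch_2,\;\sigma h_3,\;c\sigma^2h_4),
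\label{A}
\end{equation}
\begin{equation}
h(z)=\frac{2\beta f_K}x\begin{pmatrix}-(1-s)\\-\beta(1-s)z\\x+(1-s)\bar z\\\beta(1-s)\end{pmatrix}
+F_+\begin{pmatrix}0\\-\Delta\\0\\0\end{pmatrix}+F_-\begin{pmatrix}0\\0\\-\beta x\\\eta\Delta\end{pmatrix}.
\label{h}
\end{equation}

The transverse direction is that of $\vec q\times\vec p_\mu$ in the kaon frame. It is opposite to our second axis, and boosts in the decay plane do not change the spin component along it. Hence
\begin{equation}
P_T=-\frac{2\sigma c}{\rho}\,{\rm Im}\,(\bar z\,h_1^*h_2+z\,h_3^*h_4),\qquad
\rho=\bar z^2z|h_1|^2+\bar z|h_2|^2+z|h_3|^2+z^2\bar z|h_4|^2 .
\label{PT0}
\end{equation}
The functions (\ref{h}) are real, so only absorptive parts contribute at order $\alpha$. As in \cite{ok,b02}, we find them from unitarity and $T$-invariance:
\begin{equation}
{\rm Abs}\,M_{fi}=\frac12\sum_n\int d\Phi_n\,M^*_{nf}M_{ni}.
\label{un}
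\end{equation}

At first order in $G_F$ the neutrino is a spectator. At order $e^3$ the rest of the state $n$ is either $\mu^+\gamma$ or a muon with a neutral hadronic system. Since $m+3m_\pi>m_K$, that system is $\pi^0$ or $\pi\pi$. Thus the states $\mu\gamma$ and $\mu\pi^0$ exhaust the sum when
\begin{equation}
s<(m+2m_{\pi^0})^2,\qquad\mbox{that is,}\quad E_\nu>104\ \mbox{MeV in the kaon frame}.
\label{reg}
\end{equation}
The final state has one charged particle, so no infrared divergent phase appears.

\medskip\noindent{\it The $\mu\gamma$ state.}
Let $\vec n$ be the direction of the intermediate photon. Let $|\!\up'\rangle=(a,-b^*)^T$ and $|\!\dn'\rangle=(b,a^*)^T$ be the spinors along and against $\vec n$. Put
$$t=|b|^2,\qquad w=ab,\qquad D=1-\delta t,\qquad N=1-\beta^2t .$$
Then $|w|^2=t\bar t$. The average $\langle\dots\rangle$ over $\vec n$ is uniform in $t\in[0,1]$ and in the phase of $w$. In the basis (\ref{A}) the Compton amplitude is
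\begin{equation}
M_C=-\frac{2e^2}D\begin{pmatrix}
a^3&\beta a^2b&\beta^2ab^2&\beta b^3\\
-\beta a^2b^*&Na&-\beta^3tb&\beta^2a^*b^2\\
\beta^2ab^{*2}&\beta^3tb^*&Na^*&\beta a^{*2}b\\
-\beta b^{*3}&\beta^2a^*b^{*2}&-\beta a^{*2}b^*&a^{*3}\end{pmatrix}.
\label{MC}
\end{equation}
These are the standard helicity amplitudes \cite{tdm}. They are derived with our phases in the Appendix.

By rotational covariance, the decay amplitudes into the intermediate state are
$$(c'^2\sigma'^*h_1,\;c'h_2,\;\sigma'h_3,\;c'^*\sigma'^2h_4),\qquad c'=a^*c-b\sigma,\quad\sigma'=b^*c+a\sigma .$$
Here $h$, including $x$ and the formfactors, is taken at
\begin{equation}
z'=|\sigma'|^2=t\bar z+\bar tz+\sigma c\,(w+w^*).
\label{zp}
\end{equation}
We introduce the variables
\begin{equation}
X=t+\frac\sigma cw,\qquad Y=t-\frac c\sigma w,\qquad d=Y-X,
\end{equation}
so that $t=\bar zX+zY$ and $w=-\sigma cd$. They satisfy
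\begin{gather*}
ac'=c\bar X,\qquad b\sigma'=cX,\qquad a\sigma'^*=\sigma\bar Y,\qquad bc'^*=-\sigma Y,\\
c\,b^*\sigma'^*=z'-z\bar Y,\quad c\,a^*c'^*=\bar z'-zY,\quad\sigma a^*\sigma'=z'-\bar zX,\quad\sigma b^*c'=\bar z\bar X-\bar z' .
\end{gather*}
Now multiply (\ref{MC}) by the decay amplitudes and divide out the angular factors of (\ref{A}). The last two rows may be complex conjugated, because the average is invariant under $w\to w^*$. The phase space volume is $\delta/8\pi$, and (\ref{un}) becomes
\begin{equation}
{\rm Im}\,h=-\frac{\alpha\delta}2\,K^\gamma,\qquad K^\gamma=\Big\langle\frac{C\,h(z')}D\Big\rangle ,
\label{Kg}
\end{equation}
\begin{equation}
C=\begin{pmatrix}
\bar X^2\bar Y&-\beta d\bar X&-\beta^2dX&-\beta X^2Y\\
-\beta\bar X^2(z'-z\bar Y)&N\bar X&-\beta^3tX&\beta^2X^2(\bar z'-zY)\\
\beta^2Y^2(z'-\bar zX)&-\beta^3tY&N\bar Y&\beta\bar Y^2(\bar z\bar X-\bar z')\\
-\beta XY^2&\beta^2dY&\beta d\bar Y&\bar X\bar Y^2\end{pmatrix}.
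\label{C}
\end{equation}
The variable $w^*$ now enters only through $z'$. This is what allows the integration below.

\medskip\noindent{\it The $\mu\pi^0$ state.}
We first fix its sign. Let $\phi$ be the meson matrix, with $\phi_{13}=K^+$ and $\phi_{11}=-\phi_{22}=\pi^0/\sqrt2$. Let ${\cal V}={\cal A}\,{\rm diag}(\frac23,-\frac13,-\frac13)+{\cal W}\,T$ be the external vector field. The only nonzero entry of $T$ is $T_{31}=1$, the field ${\cal W}_\mu$ is proportional to $l_\mu$, and a unit positive charge couples as $+J{\cal A}$. The kinetic term and the Wess--Zumino--Witten term \cite{wzw} contain
$$\tfrac12{\rm Tr}\,(\partial_\mu\phi-i[{\cal V}_\mu,\phi])^2+C_0\,{\rm Tr}\,\phi\,{\cal V}_{\mu\nu}\tilde{\cal V}^{\mu\nu}.$$
Three factors enter the loop.
\begin{itemize}
\item The first term gives the $K^+\to\pi^0$ vertex $-(p_K+k_\pi){\cal W}/\sqrt2$.
\item The second gives $\frac13C_0\,(K^+{\cal W}_{\mu\nu}+\pi^0{\cal A}_{\mu\nu}/\sqrt2)\tilde{\cal A}^{\mu\nu}$. The $\pi^0\gamma\gamma^*$ vertex is therefore $+\sqrt2$ times the vertex that defines $F_v$, whatever the sign of $C_0$.
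\item The $\mu^+$ current $J$ creates the field ${\cal A}=-e^2J/Q^2$, where $Q^2=-(q-k_\pi)^2>0$.
\end{itemize}
The two minus signs cancel. The absorptive part of the curly bracket in (\ref{M}) is thus
\begin{equation}
\frac12\int d\Phi\,\frac{e^2g(Q^2)}{Q^2}\sum_{\rm spin}(-\lambda)\,S(J,k_\pi)\,(l'H),\qquad H=f_+(p_K+k_\pi)+f_-(p_K-k_\pi),
\label{pi}
\end{equation}
where $l'$ is the weak current with the intermediate muon. At leading order $f_+=1$, $f_-=0$ and $g=+F_v$. Lorentz invariance, gauge invariance and parity allow no other structure. Hence (\ref{pi}) is exact when $f_\pm$ are the full $K^+_{\mu3}$ formfactors and $\sqrt2\,g$ is the full $\pi^0\gamma\gamma^*$ formfactor.

Let the pion have momentum $k\vec n$ and energy $E_\pi=(s+m_\pi^2-m^2)/2\sqrt s$. Define
\begin{gather}
k_\pm=E_\pi\pm k,\qquad E_\pm=\sqrt s-k_\mp,\qquad\Omega=k_-\bar t+k_+t,\nonumber\\
R_\pm=2\sqrt sE_\mp f_++m^2(f_--f_+),\qquad L_\pm=m\,[\,2\sqrt sf_++E_\pm(f_--f_+)\,].
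\end{gather}
Then $Q^2=2\omega\Omega-m_\pi^2$, and the argument of $f_\pm$ is
$$t_K=m^2+(1-s)(E_+\bar z'+E_-z')/\sqrt s .$$
The spin sum is done in the Appendix. For $\sqrt s>m+m_\pi$ it adds $-\frac12\alpha\delta K^\pi$ to ${\rm Im}\,h$, with
\begin{equation}
K^\pi=\left\langle\frac{k\,g(Q^2)}{Q^2}\begin{pmatrix}
-2kd\,(L_+\bar X+L_-X)\\
\bar X(k_-R_+-\beta\Omega L_+)+X(k_+R_--\beta\Omega L_-)\\
Y(\beta\Omega R_+-k_+L_+)+\bar Y(\beta\Omega R_--k_-L_-)\\
-2kd\,(R_+Y+R_-\bar Y)\end{pmatrix}\right\rangle .
\label{Kp}
\end{equation}
Below this threshold $K^\pi=0$.

\medskip\noindent{\it The result.}
With $K=K^\gamma+K^\pi$, Eq.~(\ref{PT0}) gives
\begin{equation}
\boxed{\;P_T=\alpha\,\delta\,\sigma c\,\frac{\cal T}\rho,\qquad{\cal T}=\bar z\,(h_1K_2-h_2K_1)+z\,(h_3K_4-h_4K_3).\;}
\label{PT}
\end{equation}
In the region (\ref{reg}) this is the complete $O(\alpha)$ polarization to all orders of CHPT. Outside that region it is the complete contribution of the two-particle states.

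It remains to perform the averages. A pole of a formfactor has the form
\begin{equation}
\frac1{M^2-W^2}=\frac1{M^2-1+\Delta}\,\frac1{1+\kappa z'},\qquad\kappa=\frac{\eta\Delta}{M^2-1+\Delta}.
\end{equation}
The bremsstrahlung factor $1/x$ is the case $M=1$. Powers of $z'$ in the numerator are removed with $\kappa z'/(1+\kappa z')=1-1/(1+\kappa z')$. We prove in the Appendix that, for every polynomial $\Phi$ and every $\kappa\ge0$,
\begin{equation}
\boxed{\;[\Phi]\equiv\Big\langle\frac{\Phi(X,Y)}{D\,(1+\kappa z')}\Big\rangle=\int_0^1\frac{\Phi\big(\frac{1-\xi}{1+\kappa\xi},\,1-\xi\big)\,d\xi}{1+\kappa\xi-\delta(1-\xi)(1+\kappa z\xi)}\;.}
\label{master}
\end{equation}
The integrand is rational, and the integral reduces to three logarithms. For example, the term $F_+=1/(M^2-W^2)$ contributes
\begin{equation}
K^\gamma=\frac\kappa\eta\,\big(\beta[d\bar X],\;-[N\bar X],\;\beta^3[tY],\;-\beta^2[dY]\big).
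\end{equation}
A dispersive representation of a formfactor gives the same integral over $M^2$ of these functions. A power $z'^n$ gives the coefficient of $(-\kappa)^n$ in (\ref{master}), so each order in $W^2$ is elementary as well. The terms needed at $O(p^6)$ are listed in (\ref{poly}).

The same formula evaluates (\ref{Kp}). A pole $1/(M^2-t_K)$ has $\kappa=2k(1-s)/\{\sqrt s\,(M^2-t_K|_{z'=0})\}$. The photon propagator and each pole of $g$ are linear in $t$, and they are separated by partial fractions. They only replace $\delta$ in (\ref{master}) by a negative number.

\section{Discussion}

We first compare with the known results for constant formfactors. The amplitudes (\ref{h}) reproduce the Dalitz plot density of \cite{b02}. At $s=0.1572$ and $z=1/2$, with $m^2=0.0458$, Eq.~(\ref{Kg}) gives
$$-\frac{K_1^\gamma}{\beta s(1-s)}=21.1\,f_K+2.97\,F_- .$$
These two numbers equal the coefficients $c_1^{IB}$ and $c_1^V$ of \cite{rog} at that point. For $f_+=1$, $f_-=0$ and $s=0.4$, Eq.~(\ref{Kp}) gives $K_2^\pi/(sg)=0.591$, which equals $c_2^{(\pi)}$ of \cite{rog}.

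We disagree on the sign of the pion term. For constant formfactors and $m,m_\pi\to0$ our result reduces to
\begin{equation}
{\rm Im}\,F_+=-\frac\alpha2\,(F_+-gf_+),
\end{equation}
so the two intermediate states partly cancel. The final expressions in the arXiv versions of \cite{hi,rog,b02} correspond to the opposite sign of $g$. Our sign follows from the argument before (\ref{pi}). It is also the sign obtained by integrating Eq.~(18) of \cite{b02} directly in this limit.

For the estimates we take $f_K=0.16$ GeV and the model of \cite{b05}, without expanding it:
$$F_v=\frac{0.095}{1-W^2/M_{K^*}^2},\qquad F_a=-\frac{0.043}{1-W^2/M_{K_1}^2},\qquad g=\frac{0.095}{1+Q^2/M_\rho^2}.$$
The masses are $0.892$, $1.27$ and $0.775$ GeV. For $f_+$ and the scalar formfactor $f_0$ we take poles at $0.892$ and $1.2$ GeV, with $f_+(0)=1$ and $f_-=(f_0-f_+)(1-m_\pi^2)/t_K$. The Dalitz plot average is
$$\langle P_T\rangle=\frac\alpha{\Gamma_0}\int n(s)\,d\ln s,\qquad n(s)=s\,\delta^2(1-s)^2\int dz\,\sigma c\,{\cal T},$$
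where $\Gamma_0=\int\delta(1-s)^2\rho\,ds\,dz\approx0.0705$ for $E_\gamma>20$ MeV. Before the photon energy cut, the values of $10^5\,n(s)$ are as follows.
\begin{center}
\begin{tabular}{l|cccc}
$\mu\gamma$ state, $s=$&0.0849&0.157&0.291&0.540\\\hline
constant formfactors&350&275&119&21\\
change due to linear terms&$-2.7$&$-3.2$&$-1.6$&$-0.2$\\
change due to full poles&$-3.6$&$-3.9$&$-1.8$&$-0.2$\\\hline\hline
$\mu\pi^0$ state, $s=$&0.285&0.428&0.666&\\\hline
constant formfactors&$-6.5$&$-11.2$&$-4.6$&\\
pole formfactors&$-7.0$&$-12.1$&$-4.8$&
\end{tabular}
\end{center}

These numbers were evaluated by hand. We used exact moments or a three-point Gauss--Chebyshev rule in $z$, with the pole formfactors fitted linearly in $z$ at each $s$. The $s$ integrals were done by the trapezoidal rule: in $\ln s$ with an endpoint correction for the $\mu\gamma$ state, and in the square root of the distance from threshold for the $\mu\pi^0$ state. The region $E_\gamma<20$ MeV was subtracted separately, and the change of $\Gamma_0$ was included. Unlike (\ref{PT}) and (\ref{master}), the averages below are estimates and carry no rigorous error bound.
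\begin{center}
\begin{tabular}{l|r}
contribution&$\langle P_T\rangle$\\\hline
$\mu\gamma$, $O(p^4)$&$4.8\times10^{-4}$\\
$\mu\gamma$, $O(p^6)$&$-4\times10^{-6}$\\
$\mu\gamma$, higher orders&$-1\times10^{-6}$\\
$\mu\pi^0$, leading order&$-9.5\times10^{-6}$\\
$\mu\pi^0$, higher orders&$-0.7\times10^{-6}$
\end{tabular}
\end{center}
Their sum, taken before rounding, is
\begin{equation}
\langle P_T^{SM}\rangle\approx4.6\times10^{-4}.
\label{num}
\end{equation}

The first entry agrees with the value $4.76\times10^{-4}$ found in \cite{b01} with the same input. The pion term is too small, with either sign, to give the $5.63\times10^{-4}$ of \cite{b02}, and we do not reproduce that value. Our $O(p^6)$ term is of the size found in \cite{b05}, but it is negative. The expression for the polarization printed in \cite{b05} differs by an overall sign from that in \cite{b01,b02}, and (\ref{PT0}) agrees with the earlier sign. We cannot trace the difference further, because \cite{b05} does not give its absorptive parts.

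The main hadronic uncertainty comes from $F_-$. A constant shift of $F_-$ by $+0.01$ changes (\ref{num}) by about $-4\times10^{-6}$, while the same shift of $F_+$ has an effect an order of magnitude smaller. Lattice QCD and the ISTRA+ and OKA data are in tension over $F_-$ \cite{lat}. Either determination can be inserted directly into (\ref{PT}).

We have not calculated the $\mu\pi\pi$ state. It is also of order $\alpha$, and it is absent from (\ref{num}) as it is from the earlier results. It affects less than 1\% of the events with $E_\gamma>20$ MeV, and the cut (\ref{reg}) removes it.

\section*{Appendix}

{\it Spinor algebra.} Let $P_{\up,\dn}$ be the projectors on the final spin states. Primed projectors and $B'_{R,L}$ refer to the basis $|\!\up'\rangle,|\!\dn'\rangle$. Put $E=\vec\varepsilon^{\,*}\vec\tau$, $E'=\vec\varepsilon\,'\vec\tau$ and $\nu=\vec n\vec\varepsilon^{\,*}$. For the two helicities of the corresponding photon,
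\begin{align*}
+:&\quad E=-\sqrt2\,|\!\dn\rangle\langle\up\!|,&\nu&=\sqrt2\,w,&E'&=-\sqrt2\,|\!\up'\rangle\langle\dn'\!|,\\
-:&\quad E=\sqrt2\,|\!\up\rangle\langle\dn\!|,&\nu&=-\sqrt2\,w^*,&E'&=\sqrt2\,|\!\dn'\rangle\langle\up'\!| .
\end{align*}
For $\mu(p')\gamma(q')\to\mu(p_\mu)\gamma(q)$ we have $2p'q=\Delta D$, $p'\varepsilon'=0$ and $p'\varepsilon^*=\omega\nu$. The two Born diagrams give
$$M_C=-\frac{e^2}\Delta\,\bar u(p_\mu)\Big[\hat\varepsilon^*\hat q'\hat\varepsilon'+\frac{\hat\varepsilon'\hat q\hat\varepsilon^*-2\omega\nu\,\hat\varepsilon'}D\Big]u(p')=-e^2\,(B_RO_RB_R'+B_LO_LB_L'),$$
$$O_R=EP'_\up E'+\frac{E'P_\up E+\nu E'}D,\qquad O_L=EP'_\dn E'+\frac{E'P_\dn E-\nu E'}D .$$
The matrix elements between $\langle\up\!|,\langle\dn\!|$ and $|\!\up'\rangle,|\!\dn'\rangle$ are the entries of (\ref{MC}).

In the $\mu\pi^0$ state the right and left components of the muon are ${\rm diag}(\sqrt{E_-},\sqrt{E_+})$ and ${\rm diag}(\sqrt{E_+},\sqrt{E_-})$ in the primed basis. The neutrino equation of motion turns $H$ into $2f_+P+(f_--f_+)p'$. Therefore
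$$\sum_{\rm spin}S(J,k_\pi)(l'H)=2\omega\sqrt{1-s}\,\big\{B_R(2k\nu P_\dn-\Omega E)\psi_R+B_L(2k\nu P_\up+\Omega E)\psi_L\big\},$$
$$\psi_R=(R_+P'_\up+R_-P'_\dn)\zeta=\big(c\,(R_+\bar X+R_-X),\;\sigma(R_+Y^*+R_-\bar Y^*)\big)^T .$$
The spinor $\psi_L$ is the same with $R_\pm\to L_\pm$. We conjugate the rows with $\lambda=-$ and use
$$w\sigma Y^*=-ct\bar X,\qquad w\sigma\bar Y^*=c\bar tX,\qquad wcX^*=\sigma t\bar Y,\qquad wc\bar X^*=-\sigma\bar tY .$$
With the phase space volume $k/(4\pi\sqrt s)$, Eq.~(\ref{pi}) becomes (\ref{Kp}).

\medskip\noindent{\it Proof of (\ref{master}).} By continuity we may assume $\kappa>0$ and $0<z<1$. By (\ref{zp}),
$$1+\kappa z'=U+V\,(w+t\bar t/w),\qquad U=1+\kappa(t\bar z+\bar tz),\quad V=\kappa\sigma c .$$
At fixed $t$ the function $\Phi$ is a polynomial in $w$. The average over the phase of $w$ is therefore
$$\oint_{|w|^2=t\bar t}\frac{dw}{2\pi i}\,\frac{\Phi}{Vw^2+Uw+Vt\bar t}=\frac{\Phi|_{w_0}}{U+2Vw_0},$$
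where $w_0$ is the root inside the circle. There is exactly one such root, since the product of the roots is $t\bar t$ and none lies on the circle. Now substitute
\begin{equation}
t=\frac{(1-\xi)(1+\kappa z\xi)}{1+\kappa\xi},\qquad\bar t=\frac{\xi(1+\kappa\bar z+\kappa z\xi)}{1+\kappa\xi},\qquad w_0=-\frac{V\xi(1-\xi)}{1+\kappa\xi}.
\label{par}
\end{equation}
This $w_0$ is a root because
$$U(1+\kappa\xi)=V^2\xi(1-\xi)+(1+\kappa z\xi)(1+\kappa\bar z+\kappa z\xi).$$
It lies inside the circle because
$$\frac{w_0^2}{t\bar t}=\frac{\kappa z\xi}{1+\kappa z\xi}\cdot\frac{\kappa\bar z(1-\xi)}{1+\kappa\bar z+\kappa z\xi}<1 .$$
Moreover,
$$U+2Vw_0=\frac{\bar z(1+\kappa)+z(1+\kappa\xi)^2}{1+\kappa\xi}=-(1+\kappa\xi)\frac{dt}{d\xi}.$$
So $t$ decreases from 1 to 0 as $\xi$ goes from 0 to 1, and $|dt|/(U+2Vw_0)=d\xi/(1+\kappa\xi)$. On the curve (\ref{par}) we have $X=(1-\xi)/(1+\kappa\xi)$ and $Y=1-\xi$, while $(1+\kappa\xi)D$ is the denominator in (\ref{master}). This proves the formula for every $\delta<1$. The evaluation of two-particle cuts by residues is a familiar idea; see, for example, \cite{mas}.

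\medskip\noindent{\it Reduction to logarithms.} The denominator in (\ref{master}) is $q_0+q_1\xi+q_2\xi^2$, with $q_0=1-\delta$, $q_2=\delta\kappa z$ and $q_1=\kappa+\delta-q_2$. With $r^2=q_1^2-4q_0q_2>0$,
\begin{equation}
[1]=\frac1r\ln\frac{2q_0+q_1+r}{2q_0+q_1-r},\qquad[\bar Y]=\frac1{2q_2}\Big(\ln\frac{1+\kappa}{q_0}-q_1[1]\Big).
\end{equation}
All other integrals follow from two relations on the curve (\ref{par}):
\begin{equation}
\kappa XY=(1+\kappa)X-Y,\qquad\bar z\,[X\Phi]+z\,[Y\Phi]=\frac1\delta\Big([\Phi]-\int_0^1\frac{\Phi\,d\xi}{1+\kappa\xi}\Big).
\end{equation}
The first removes mixed monomials. The second, with $\Phi=1,X,Y,X^2,Y^2,\dots$, gives the pure powers in turn. Its last integral contains only the logarithm $\ln(1+\kappa)$.

\medskip\noindent{\it The $O(p^6)$ terms.} Suppose that $F_\pm$ are linear in $W^2=1-\Delta-\eta\Delta z'$. Then the structure-dependent part of (\ref{h}) is a combination of seven monomials. Averaging over the phase of $w$ gives $K^\gamma=\int_0^1{\cal K}\,dt/D$, where, with $u=1-t$,
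\begin{align}
h_2=1:\quad{\cal K}=\big(&0,\;Nu,\;-\beta^3t^2,\;0\big),\nonumber\\
h_2=z':\quad{\cal K}=\big(&\beta tu^2,\;Nu\{t\bar z+(u-t)z\},\;-\beta^3t^2\{(t-u)\bar z+uz\},\;-\beta^2t^2u\big),\nonumber\\
h_3=1:\quad{\cal K}=\big(&0,\;-\beta^3t^2,\;Nu,\;0\big),\nonumber\\
h_3=z':\quad{\cal K}=\big(&\beta^2t^2u,\;-\beta^3t^2(t\bar z+2uz),\;Nu(2t\bar z+uz),\;-\beta tu^2\big),\nonumber\\
h_3=z'^2:\quad{\cal K}=\big(&\beta^2t^2u(2t\bar z+3uz),\;-\beta^3t^2(t^2\bar z^2+6tuz\bar z+3u^2z^2),\nonumber\\
&Nu(3t^2\bar z^2+6tuz\bar z+u^2z^2),\;-\beta tu^2(3t\bar z+2uz)\big),\label{poly}\\
h_4=1:\quad{\cal K}=\big(&-\beta t^3,\;\beta^2t^2u(1-3z),\;\beta tu^2(2-3z),\;u^3\big),\nonumber\\
h_4=z':\quad{\cal K}=\big(&-\beta t^3\{(t-u)\bar z+3uz\},\;\beta^2t^2u\{t\bar z^2+3(u-t)z\bar z-3uz^2\},\nonumber\\
&\beta tu^2\{3t\bar z^2+3(u-t)z\bar z-uz^2\},\;u^3\{3t\bar z+(u-t)z\}\big).\nonumber
\end{align}
The remaining integrals $I_n=\int_0^1t^n\,dt/D$ are
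$$I_0=-\frac{\ln\beta^2}\delta,\qquad I_{n+1}=\frac1\delta\Big(I_n-\frac1{n+1}\Big).$$

\end{document}
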